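\documentclass[a4paper,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Nonequilibrium Potential for the KPZ Equation in Two and More
Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free energy-like functionals have been proposed for the KPZ equation in
arbitrary dimension. The potential that governs its fluctuations at weak
noise, namely the least action needed to build a given profile, is known in
one dimension, where it is quadratic. We prove that in two dimensions the
potential of a generic smooth profile of large amplitude $A$ is of order
$A\ln^2A$. We also find its dependence on the shape, which is given, up to
absolute constant factors, by an explicit nonlocal functional of the
curvatures. The upper bound comes from a branching cascade of noise pulses,
and the lower bound holds for every history of the interface. In three or
more dimensions the white-noise potential vanishes identically. Two examples
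show that in the plane the cheapest histories can break the symmetry of their
target, and that no local functional represents the potential.
\end{abstract}

\maketitle

Interfaces that grow under the action of noise, from deposited films to
combustion fronts, are among the simplest extended systems that never come to
equilibrium \cite{HZ}. On a finite substrate their shape becomes
statistically stationary, but no Boltzmann weight tells us how probable a
given shape is. Finding what replaces the free energy in such systems is a
basic task of statistical physics.

At weak noise there is a general answer: the \textit{nonequilibrium
potential} (NEP) of Graham and T\'el \cite{GT}, or quasipotential of Freidlin
and Wentzell \cite{FW}. It is the least action that the noise must spend to
carry the system from its attractor to a given state. It never increases
along the noiseless flow, and it sets the exponential order of the stationary
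probability. Without detailed balance it can seldom be evaluated, and it need
not resemble other Lyapunov functionals of the same dynamics.

We study this potential for the Kardar-Parisi-Zhang (KPZ) equation
\cite{kpz} on the unit torus $\mathbb T^d$,
\begin{equation}\label{kpz}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\xi ,
\end{equation}
where $\nu>0$, $\lambda\neq0$, and the Gaussian noise has correlation
$2D\,\delta(x-x')\delta(t-t')$. For $d=1$ the stationary weight is
$e^{-\Phi/D}$ with $\Phi=\frac{\nu}{2}\int(\nabla h)^2$ \cite{HHF}. For
arbitrary $d$, Wio \cite{wio} wrote the drift as a mobility times the gradient
of $\int e^{\lambda h/\nu}(\nabla h)^2$, which is thus a Lyapunov functional
of the noiseless equation. He also proposed a stationary distribution whose
exponent is a functional line integral of the drift; see the review
\cite{review}. This second step is formal. The linearized drift
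$\nu\nabla^2+\lambda\nabla h\cdot\nabla$ is not symmetric, so the integral
depends on the path. Along a straight path it gives the cubic functional
$\int(\frac{\nu}{2}-\frac{\lambda}{6}h)(\nabla h)^2$.

The action itself has been studied through particular solutions and
particular observables. Fogedby found localized growth modes in $d>1$ and
assembled them into dilute networks \cite{fogedby}, and transition paths were
computed numerically in \cite{FR}. The tails of the height at one point were
obtained in \cite{KK,MSV}. For $d>2$, raising one point costs an action
proportional to the height gained and to $\ell^{d-2}$, where $\ell$ is the
correlation length of the noise \cite{MSV}. Weak-noise large deviations in
$d=2$ are also the subject of a recent preprint \cite{she2d}, whose results we
do not use. To our knowledge, the growth of the NEP of a whole profile has
not been determined in any dimension above one. Here we determine it, and
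find that it follows neither the quadratic nor the cubic form.

Measuring heights in units of $2\nu/\lambda$ and times in units of $1/2\nu$,
Eq.~(\ref{kpz}) becomes
\begin{equation}\label{red}
\partial_tH=\tfrac12\nabla^2H+\tfrac12(\nabla H)^2+\xi ,
\end{equation}
and the NEP is $\Phi[h]=(2\nu^3/\lambda^2)\,V[\lambda h/2\nu]$, with
\begin{equation}\label{V}
V[f]=\inf\int_{-t_0}^0dt\int_{\mathbb T^d}\xi^2\,dx .
\end{equation}
The infimum runs over all $t_0$ and all histories that go from some constant
at time $-t_0$ to $f$ at time $0$. Histories are continuous, smooth in $x$ and
piecewise smooth in $t$, and $\xi$ is read off from Eq.~(\ref{red}). If the
noise spectrum is multiplied by a cutoff $(1+\ell^2k^2)^{-d}$, the action of
each history decreases to its white-noise value as $\ell\to0$. Hence $V$ is
also the limit of the regularized potentials, the weak-noise limit being
taken first. We adopt Eq.~(\ref{V}) as the definition, and everything below
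is proved for it.

To state the result, let $f$ be a smooth periodic function on $\mathbb R^2$,
and let $\kappa_1(y),\kappa_2(y)$ be the eigenvalues of its Hessian $f''(y)$.
Let
\begin{equation}\label{K}
K(y)=\sup_{z\ne0}\frac{2\,[f(y)+\nabla f(y)\cdot z-f(y+z)]}{|z|^2}
\end{equation}
be the smallest opening of a concave paraboloid that touches $f$ at $y$ and
stays below it everywhere, a quantity familiar from elliptic regularity
theory \cite{CC}. Clearly $K\ge0$ and $K+\kappa_i\ge0$. Our functional is
\begin{equation}\label{Theta}
\Theta[f]=\int_{\mathbb T^2}\Lambda(y)\,dy,\qquad
\Lambda=\frac{\kappa_1-\kappa_2}{\ln(K+\kappa_1)-\ln(K+\kappa_2)} .
\end{equation}
The density $\Lambda$ is the logarithmic mean of $K+\kappa_1$ and
$K+\kappa_2$. It equals their common value when they coincide, and zero when
one of them vanishes. We prove three statements.

\textbf{(A)} \textit{For $d=2$ there are absolute constants
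$0<c_1\le c_2<\infty$ such that, for every smooth $f$,}
\begin{equation}\label{main}
c_1\Theta[f]\le\liminf_{A\to\infty}\frac{V[Af]}{A\ln^2A}
\le\limsup_{A\to\infty}\frac{V[Af]}{A\ln^2A}\le c_2\Theta[f].
\end{equation}
\textit{The lower bound remains true if the histories are only required to
end within uniform distance $\sqrt A$ of $Af$.}

\textbf{(B)} \textit{For $d=2$ and every smooth nonconstant $f$ we have
$V[f]>0$, and $V[Af]=(1+O(A))A^2\int(\nabla f)^2$ as $A\to0$.}

\textbf{(C)} \textit{For $d\ge3$ we have $V[f]=0$ for every smooth $f$.}

Note that $\Theta[f]>0$ whenever $f$ has a nondegenerate local minimum, as a
generic profile does. For $d=2$ the action is invariant under parabolic
rescaling. A generic profile $Lf(x/L)$ on a substrate of side $L$ therefore
has a potential of order $L\ln^2L$, far below the area $L^2$.

A rough count, not used in the proof, explains the two logarithms. In the
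plane, a narrow pulse that lifts one point by $a$ costs an action of order
$a$. During a time $\tau$ it lifts, at no further cost, a surrounding area of
order $a\tau$. Halving a mismatch $a$ over the whole substrate in a time
$\tau$ thus costs $1/\tau$, whatever $a$ is. About $\ln A$ halvings are
needed, and they must share the time, of order $1/A$, during which the target
can be traced back smoothly. Each of them then costs $A\ln A$. Optimal
fluctuations carried by merging or branching lines are known in $d=1$
\cite{LT,DDV}, and the cascade below is in the spirit of the branching
constructions for microstructures \cite{KM}.

To derive these results we use the Hopf-Cole transformation. Put
$\epsilon=1/A$, $s=-At$, $Z=e^H$ and $q=\epsilon\xi$, so that $s$ runs into
the past. Then
\begin{equation}\label{she}
-\partial_sZ=\frac{\epsilon}{2}\nabla^2Z+qZ,\qquad
\iint\xi^2=A|\mu|,\qquad d\mu=q^2\,ds\,dz ,
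\end{equation}
where $|\mu|$ is the total mass of the measure $\mu$. We write $G_s$ for the
Gaussian kernel of covariance $\epsilon s$, and $P_s$ for its periodization.
The letters $c,C$ denote positive constants that depend at most on $d$.
Constants hidden in $O(\cdot)$ may depend on $f$ and on auxiliary choices, but
not on $A$ or on the history. In the proof of (A), $A$ is always large.

We also need the backward characteristics of the target, and the height and
Jacobian matrix along them:
\[
X_s(y)=y+s\nabla f(y),\qquad U_s(y)=f(y)+\frac s2|\nabla f(y)|^2,\qquad
J_s(y)=1+sf''(y).
\]
Set $T(y)=1/K(y)$ and
\[
R_s(y,y')=f(y')-f(y)-\nabla f(y)\cdot(y'-y)+\frac{|y'-y|^2}{2s}.
\]
Then $R_s(y,\cdot)\ge0$ exactly when $s\le T(y)$. For $s<T(y)$ the matrix
$J_s(y)$ is positive definite, and $y$ is the unique minimizer of
$f(x)+|x-X_s(y)|^2/2s$. Thus $X_s$ is injective on
$\{y\in\mathbb T^2:T(y)>s\}$. By Taylor's formula the quotient in
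Eq.~(\ref{K}) is Lipschitz in $y$, uniformly in $z$, so $K$ is Lipschitz and
$\Lambda$ is continuous. The substitution $s\to1/s$ gives
\begin{equation}\label{clock}
\int_0^{T(y)}\frac{ds}{\det J_s(y)}=\frac1{\Lambda(y)} .
\end{equation}
Finally, expanding the squares shows that, for $0\le s'<s$,
\begin{align}
g&\equiv U_{s'}(y')-U_s(y)+\frac{|X_s(y)-X_{s'}(y')|^2}{2(s-s')}\nonumber\\
&=R_s(y,y')+\frac{s'\,|X_s(y)-X_s(y')|^2}{2s(s-s')} .\label{gap}
\end{align}
This is the height still missing on the characteristic of $y'$ at time $s'$,
when the correct height was supplied on that of $y$ at time $s$.

We begin with the cost of a family of pulses, in any dimension. Fix a smooth
$\chi\ge0$ of integral one, supported in the unit ball. Choose a small width
$b$ and put $\gamma=\epsilon/b^2$. For $i=1,\dots,\mathcal N$, the pulse at
$(s_i,z_i)$ with mass $m_i$ and $n_i\ge1$ $e$-foldings is the source
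\[
F_i(s,z)=\gamma m_ib^{-d}e^{-\gamma(s-s_i)}\chi\Big(\frac{z-z_i}{b}\Big)
\quad\text{for } 0\le\gamma(s-s_i)\le n_i ,
\]
and is zero at other times. Let $Z_i(s)=\int_s^\infty P_{u-s}*F_i(u)\,du$,
and let $Z_0>0$ be a constant. Then $Z=Z_0+\sum_iZ_i$ is a history that starts
flat, with $q=\sum_iF_i/Z$. Suppose that, for each $i$,
\begin{equation}\label{seed}
\mathcal N m_ib^{-d}e^{-n_i}\le Z\quad\text{on the support of }F_i .
\end{equation}
Where $\gamma(s-s_i)\le n_i-1$, the times with $1/2\le\gamma(u-s)\le1$ already
give $F_i\le C\gamma Z_i$, because the kernel then has width of order $b$. On
the rest of the support, Eq.~(\ref{seed}) gives $F_i\le C\gamma Z/\mathcal N$.
Hence $q\le C\gamma$. Since $q$ vanishes outside a set of volume
$Cb^d\sum_in_i/\gamma$, we obtain
\begin{equation}\label{cost}
|\mu|\le C\epsilon\,b^{d-2}\sum_in_i .
\end{equation}
The factor $b^{d-2}$ is the one found for a single soliton in \cite{MSV}.

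Statement (C) follows at once. Linear interpolation between $f_1$ and $f_2$
during a time $\|f_1-f_2\|_{C^2}$ requires only a bounded $\xi$. Therefore
\begin{equation}\label{lip}
V\text{ is Lipschitz on }C^2\text{-bounded sets of smooth profiles.}
\end{equation}
Take $\epsilon=1$. Riemann sums for $P_{s_*}*e^f$, with $s_*$ and $Z_0$ small,
approximate $e^f$ in $C^2$ by finite sums $Z_0+\sum_im_iP_{s_*}(\cdot-z_i)$
with $m_i>0$. Fix such a sum, place pulses at $(s_*,z_i)$ with
$n_i=(d+1)\ln(1/b)$, and let $b\to0$. Condition (\ref{seed}) holds for small
$b$, and $Z(0,\cdot)$ converges to the chosen sum in $C^2$. The action is
$O(b^{d-2}\ln(1/b))$, which tends to zero for $d\ge3$. By (\ref{lip}),
$V[f]=0$.

We turn to the \textbf{upper bound} in (A), with $d=2$ from now on. Fix
$\delta>0$. By Eq.~(\ref{clock}), continuity and compactness, the torus can be
divided into finitely many squares $Q$, each with times
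$0<s_Q^-<s_Q^+<\min_QT$, so that
\begin{equation}\label{squares}
\sum_Q\frac{|Q|}{\theta_Q}\le\Theta[f]+\delta,\qquad
\theta_Q=\int_{s_Q^-}^{s_Q^+}\frac{ds}{\Delta_Q(s)},\qquad
\Delta_Q(s)=\max_Q\det J_s .
\end{equation}
Fix also $0<s_*<\min_Qs_Q^-$ with $s_*\|f''\|_\infty\le1/2$. Let
$M=\lceil\frac12\log_2A\rceil$. For each $Q$, choose times
$s_Q^+=\tau_0>\dots>\tau_M=s_Q^-$ that divide the integral $\theta_Q$ into
equal parts. Then
$\tau_{j-1}-\tau_j=(1+o(1))\Delta_Q(\tau_j)\theta_Q/M$.

Let $Y_j\subset Q$ be a maximal set whose image under $X_{\tau_j}$ is
$2^{-j}$-separated. The maps $X_s$, $s\le s_Q^+$, are uniformly bi-Lipschitz on
$Q$. Comparing areas, we have $\#Y_j=O(4^j)$ for all $j$, and
\begin{equation}\label{number}
\#Y_j\le C\,4^j|Q|\Delta_Q(\tau_j)
\end{equation}
once $j$ exceeds a value independent of $A$. Generation $j$ consists of pulses
at $(\tau_j,X_{\tau_j}(y))$, $y\in Y_j$, with masses
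$\epsilon^3e^{U_{\tau_j}(y)/\epsilon}$. We add a last generation at
$(s_*,X_{s_*}(y))$, with masses $\epsilon\,e^{U_{s_*}(y)/\epsilon}$, where $y$
runs over the square grid of mesh $1/\lceil\sqrt A\,\rceil$ on the torus.
Altogether $\mathcal N=O(A)$. We take $Z_0=e^{\min f/\epsilon}$ and
$b=\epsilon^5$.

By maximality, a pulse labeled by $y'\in Y_j$, $j\ge1$, has a parent
$y\in Y_{j-1}$ with $|X_{\tau_{j-1}}(y)-X_{\tau_{j-1}}(y')|\le2^{1-j}$. Let
$g_i\ge0$ be the gap (\ref{gap}) between parent and child. It satisfies
\begin{equation}\label{gi}
g_i\le O(4^{-j})+\frac{2\cdot4^{-j}}{\tau_{j-1}-\tau_j}
\le\frac{C\,4^{-j}M}{\Delta_Q(\tau_j)\,\theta_Q}.
\end{equation}
In the same way, a pulse of the last generation has a parent in the set $Y_M$
of its square, with $g_i=O(\epsilon)$. For generation $0$ we put
$g_i=U_{\tau_0}(y)-\min f=O(1)$. In all cases we choose
$n_i=g_i/\epsilon+13\ln A$.

Each pulse lasts less than $\epsilon^7$. For $\epsilon\le s\le O(1)$ we have
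$|\nabla\ln P_s|\le C\epsilon^{-2}$ and
$|\partial_s\ln P_s|\le C\epsilon^{-3}$. After a time $\epsilon$, therefore,
pulses can be treated as points at the price of a factor $2$. Write $U$ for the
height of the characteristic at pulse $i$. On the support of that pulse, its
parent (or $Z_0$, in generation $0$) makes $Z$ at least a constant times
$\epsilon^2e^{(U-g_i)/\epsilon}$. The left side of Eq.~(\ref{seed}) is
$O(\epsilon^3)e^{(U-g_i)/\epsilon}$, so that condition holds. Equations
(\ref{cost}) and (\ref{squares})--(\ref{gi}) now give
\begin{equation}\label{upper}
|\mu|\le C\sum_i(g_i+\epsilon\ln A)\le CM^2\big(\Theta[f]+\delta\big)+O(\ln A).
\end{equation}

It remains to land exactly on the target. For $0\le s\le s_*/2$ the map $X_s$
is a diffeomorphism, and $\bar u(s,X_s(y))=U_s(y)$ defines a smooth solution of
$-\partial_s\bar u=\frac12(\nabla\bar u)^2$. Thus $\bar Z=e^{\bar u/\epsilon}$
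solves Eq.~(\ref{she}) with $q=-\frac12\nabla^2\bar u=O(1)$. Consider the ratio
$Z/\bar Z$ at $(s,X_s(y'))$. Up to bounded factors, the last generation
contributes $\sum_ye^{-g/\epsilon}$, summed over the grid in the whole plane.
By Eq.~(\ref{gap}), $g$ lies between two positive multiples of $|y-y'|^2$, so
this sum is bounded above and below. Each earlier pulse contributes
$O(\epsilon^2)$, because $g\ge0$ for all its periodic images and the
periodized kernel is at most $C$ times its largest term. Also
$Z_0\le\bar Z$. Hence $Z/\bar Z$ is bounded above and below, independently of
$A$.

On this time interval we replace $Z$ by $\omega Z+(1-\omega)\bar Z$, with
$\omega=2s/s_*$. The new history ends at $e^{Af}$, and its $q$ is $O(1)$ there.
This adds $O(1)$ to Eq.~(\ref{upper}). Since $\delta$ is arbitrary, the upper
bound is proved.

For the \textbf{lower bound}, consider any sequence of histories with
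$A\to\infty$ that end within $\sqrt A$ of $Af$. We may assume
$|\mu|\le\ln^3A$. We extend each history into the past with $q=0$. We also
append to its end a noiseless stretch of length $\epsilon^3$ in $s$, and reset
the origin of $s$. Then $q=0$ for $s<\epsilon^3$, and the heat kernel formula
gives $|\ln Z(0,\cdot)-Af|\le2\sqrt A$. All times below lie in a bounded range
independent of $A$.

The noise may have either sign and be arbitrarily concentrated, so pointwise
estimates are available only at suitable times. Put
\[
\rho(s)=\int q(s,z)^2dz,\qquad
\rho^*(s)=\sup_{u>0}\frac1u\int_{s-u}^{s+u}\rho .
\]
Call $s$ \textit{quiet} if $\rho^*(s)\le\epsilon^{-7}$, and \textit{very
quiet} if $\rho^*(s)\le\epsilon^{-4}$. The maximal inequality
$|\{\rho^*>a\}|\le C|\mu|/a$ \cite{stein} shows that every interval of length
$\epsilon^6$ contains a quiet time, and every interval of length $\epsilon^3$ a
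very quiet one. The time $0$ is very quiet. The argument has four steps.

(i) \textit{We bound the gain along a Brownian path.} Let $B$ have covariance
$\epsilon$ per unit time and any constant drift. Start it anywhere at a quiet
time, and run it in either time direction through an interval $I$. We claim
that, for $0\le\varphi\le|q|$,
\begin{equation}\label{mom}
\Big\langle\exp\Big(2\int_I\varphi(s,B_s)\,ds\Big)\Big\rangle
\le\epsilon^{-3}\exp\big(C_0\|\varphi\|^2/\epsilon\big),
\end{equation}
where the norm is that of $L^2(I\times\mathbb T^2)$ and $C_0$ is absolute.

Absorb the drift in a translation of $\varphi$, and measure time from the
start. For $\psi\ge0$, let $Y$ solve
$\partial_sY=\frac\epsilon2\nabla^2Y+\psi Y$ on $[s_1,s_2]$, with $Y(s_1)$ the
density of $B_{s_1}$ on the torus. Ladyzhenskaya's inequality \cite{lady},
$\|Y\|_4^2\le C\|Y\|_2(\|\nabla Y\|_2+\|Y\|_2)$, gives
$\partial_s\ln\|Y\|_2^2\le C\|\psi(s)\|_2^2/\epsilon+\epsilon$. Since
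$\|Y(s_1)\|_2^2\le C/(\epsilon s_1)$, it follows that
\[
\Big\langle\exp\int_{s_1}^{s_2}\psi(s,B_s)\,ds\Big\rangle
=1+\int_{s_1}^{s_2}\!\!\int\psi Y
\le C\,(s_2/s_1)^{1/2}e^{C\|\psi\|^2/\epsilon}.
\]
Now apply H\"older's inequality, with exponent $2$ for the times after
$\epsilon^9$ and exponents $2(k+1)(k+2)$ for the blocks
$[2^{-k-1}\epsilon^9,2^{-k}\epsilon^9]$, $k\ge0$. On block $k$, quietness gives
$\iint\varphi^2\le2^{-k}\epsilon^2$, so the blocks together contribute a
bounded factor. The remaining interval contributes
$O(\epsilon^{-9/4})e^{C_0\|\varphi\|^2/\epsilon}$. This proves
Eq.~(\ref{mom}).

(ii) \textit{We show that the interface cannot overshoot.} For very quiet
$s>0$ and all $x,z\in\mathbb R^2$,
\begin{equation}\label{ceil}
\epsilon\ln Z(s,z)\le f(x)+\frac{|z-x|^2}{2s}+\epsilon^{1/3}.
\end{equation}
To see this, choose a quiet $s'\in[s+\epsilon^6,s+2\epsilon^6]$, so that
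$\int_s^{s'}\rho\le2\epsilon^2$. Each half of a planar Brownian bridge has
density at most $2$ with respect to a Brownian motion with constant drift,
started at the corresponding end. The Feynman-Kac formula, the Cauchy-Schwarz
inequality and Eq.~(\ref{mom}) therefore give
\[
Z(s,z)\le\epsilon^{-4}\int_{\mathbb R^2}G_{s'-s}(z'-z)Z(s',z')\,dz' .
\]

Next consider any bridge on $[0,s']$. At distance $u$ from the nearer end, its
density on the torus has $L^2$ norm at most $C(\epsilon u)^{-1/2}$. A dyadic
block of values of $u$, carrying action $\mu_k$, thus contributes at most
$C(\mu_k/\epsilon)^{1/2}$ to $\langle\int|q|\rangle$. Both ends are quiet, so
the blocks with $u\le\epsilon^9$ add up to $O(1)$. The other $O(\ln A)$ blocks
add up to $O(\sqrt A\ln^2A)$. By Jensen's inequality,
\[
Z(0,x)\ge e^{-O(\sqrt A\ln^2A)}\int_{\mathbb R^2}G_{s'}(z'-x)Z(s',z')\,dz' .
\]
These two estimates imply Eq.~(\ref{ceil}), because
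\[
G_{s'-s}(z'-z)\le\frac{s'}{s'-s}\,e^{|z-x|^2/2\epsilon s}\,G_{s'}(z'-x).
\]

(iii) \textit{We show that every characteristic meets many bursts of noise.}
Fix a small $\eta$, the inverse of an integer, with
$\eta\|f''\|_\infty\le1/200$. Call the intervals $[k\eta,(k+1)\eta)$, $k\ge0$,
\textit{roots}, and consider them together with their dyadic subintervals. For
such an interval $I$, let $I^+$ have the same left endpoint and twice the
length. With $c_0=1/(300C_0)$, call $I$ \textit{heavy} at $y$ if
\begin{equation}\label{heavy}
\mu\big\{(s,z):s\in I^+,\ |z-X_s(y)|\le r\big\}>c_0r^2/|I|
\quad\text{for some }0<r\le\epsilon^{1/25}.
\end{equation}
For $T(y)<\infty$, let $N(y)$ count the heavy intervals contained in the roots
that meet $[0,T(y)+\eta]$. We claim that, for each such $y$ and all large $A$,
\begin{equation}\label{many}
N(y)>\tfrac1{20}\log_2A .
\end{equation}

Suppose not. Starting from those roots, bisect heavy intervals until none is
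left. This produces consecutive intervals $I_1,I_2,\dots$ that are not heavy.
There are at most $N+O(1)$ of them, and their lengths are at least
$\eta\epsilon^{1/20}$. Define
\[
a_1=\epsilon^{1/4},\qquad
a_k=4a_{k-1}\max\big(1,|I_{k-1}|/|I_k|\big),\qquad
r_k=(a_k|I_k|)^{1/2}.
\]
If $|I_{k-1}|=2^l|I_k|$ with $l\ge1$, then at least $l$ bisected intervals have
the same left endpoint as $I_k$. The product of all the maxima is therefore at
most $2^N$, and $a_k=O(8^Na_1)=O(\epsilon^{1/10})$. Consequently
$\epsilon^{1/2}\le r_k\le\frac12\epsilon^{1/25}$. By construction,
$r_k\ge2r_{k-1}$.

Put $v=\nabla f(y)$ and pass to the frame of the characteristic:
\[
W(s,\zeta)=Z(s,X_s(y)+\zeta)\,e^{-(U_s(y)+v\cdot\zeta)/\epsilon}.
\]
By Galilean invariance, $W$ solves Eq.~(\ref{she}) with $q$ translated to this
frame, and $W(0,0)\ge e^{-2\sqrt A}$. At very quiet times, Eq.~(\ref{ceil})
with $x=y'+\zeta$ reads
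\[
\epsilon\ln W(s,\zeta)\le R_s(y,y')+f(y'+\zeta)-f(y')-v\cdot\zeta
+\epsilon^{1/3}.
\]
We use this in two ways. The choice $y'=y$ gives
\begin{equation}\label{W1}
\epsilon\ln W(s,\zeta)\le\tfrac12\|f''\|_\infty|\zeta|^2+\epsilon^{1/3}.
\end{equation}
A fixed $y'$ with $R_{T(y)+\eta/2}(y,y')<0$ gives a number $\beta>0$,
independent of $A$, such that
\begin{equation}\label{W2}
\epsilon\ln W(s,\zeta)\le-\beta\qquad
\text{for } s\ge T(y)+\eta/2,\quad|\zeta|\le\epsilon^{1/25}.
\end{equation}

Choose a finite grid of very quiet times that starts at $0$, has gaps at most
$3\epsilon^3$, and ends in $[T(y)+\eta/2,T(y)+\eta]$. Let $B$ start at the
origin without drift. We say that it \textit{exits} at the first time $s$ with
$s\in I_k$ and $|B_s|\ge r_k$ for some $k$. Let $\sigma$ be the first grid time
at or after the exit, or the last grid time if there is no earlier exit.
Optional stopping gives
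\[
W(0,0)=\Big\langle\exp\Big(\int_0^\sigma q(s,X_s(y)+B_s)\,ds\Big)
W(\sigma,B_\sigma)\Big\rangle .
\]
We divide the paths into three classes.

The first class consists of paths that move more than $\epsilon^{1/2}$ within
some time $3\epsilon^3$. It has probability at most $e^{-c/\epsilon^3}$.
Equation (\ref{ceil}) with $x=z$ gives
$\epsilon\ln W(\sigma,\zeta)\le O(1+|\zeta|)$. By H\"older's inequality and
Eq.~(\ref{mom}) with $\varphi=|q|$, this class contributes at most
$\exp[-c/\epsilon^3+O(\epsilon^{-1}\ln^3A)]$.

The second class consists of the remaining paths that exit. If the exit occurs
during $I_k$, then up to time $\sigma$ the path stays in the union of the
tubes $\{s\in I_l^+,\ |\zeta|\le2r_l\}$, $l\le k$. Let $\varphi$ be $|q|$
restricted to this union. No $I_l$ is heavy, so
\[
\|\varphi\|^2\le4c_0\sum_{l\le k}a_l\le6c_0a_k .
\]
Such an exit requires a displacement of at least $r_k/2$ within $I_k$, which
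has probability at most $4e^{-a_k/16\epsilon}$. By the Cauchy-Schwarz
inequality and Eqs.~(\ref{mom}) and (\ref{W1}), these paths contribute at most
\[
2\epsilon^{-3/2}\exp\Big\{\frac1\epsilon\Big[\frac{a_k}{100}-\frac{a_k}{32}
+\frac{a_k}{100}+\epsilon^{1/3}\Big]\Big\}
\le\epsilon^{-2}e^{-A^{3/4}/100}.
\]

The paths of the third class do not exit, and so stay in the union of all the
tubes. By Eqs.~(\ref{mom}) and (\ref{W2}), they contribute at most
$\epsilon^{-2}\exp\{[O(\epsilon^{1/10})-\beta]/\epsilon\}$. There are
$O(\ln A)$ contributions in all, and their sum is smaller than $e^{-2\sqrt A}$.
This contradiction proves Eq.~(\ref{many}).

(iv) \textit{We bound the number of bursts by the action.} The function $K$
vanishes only at global minima of $f$, and on that set $f''=0$ almost
everywhere. Hence $\Theta[f]$ is the supremum of $\int_E\Lambda$ over compact
sets $E\subset\{K>0,\ \Lambda>0\}$. Fix such a set, and let
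\[
\Omega=\{(s,y):y\in E,\ 0\le s\le T(y)\},\qquad
d\tilde\mu=q(s,X_s(y))^2\,|\det J_s(y)|\,ds\,dy .
\]
By injectivity, $\tilde\mu\{s<T(y)\}\le|\mu|$. On a compact neighborhood
$\Omega'$ of $\Omega$, the matrix $J_s$ is uniformly positive definite. The map
$(s,y)\mapsto(s,X_s(y))$ then has bounded multiplicity on $\Omega'$, so
$\tilde\mu(\Omega')\le m_E|\mu|$, with $m_E$ independent of $\eta$ and $A$.

Consider the cubes $\mathcal C=I_0\times Q$, formed by a root and a grid square
of side $\eta$, that meet $\{y\in E,\ s\le T(y)+\eta\}$. Let
$\mathcal C^*=I_0^+\times3Q$, where $3Q$ is the concentric square of triple
side, and let $J_{\mathcal C}$ be the value of $J$ at the center of
$\mathcal C$. For small $\eta$ we have $\mathcal C^*\subset\Omega'$ and
$\|J_sJ_{\mathcal C}^{-1}-1\|\le1/2$ on $\mathcal C^*$.

Suppose that $I\subset I_0$ is heavy at $y\in Q$, with radius $r$. The ellipse
$\mathcal O=\{y':|J_{\mathcal C}(y'-y)|\le2r\}$ lies in $3Q$. For $s\in I^+$,
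the contraction principle shows that $X_s(\mathcal O)$ contains the disk of
radius $r$ about $X_s(y)$. By Eq.~(\ref{heavy}),
\[
\tilde\mu(I^+\times\mathcal O)\ge c\,|\mathcal O|\det J_{\mathcal C}/|I| .
\]
These ellipses are homothetic, so the Vitali covering lemma \cite{stein} yields
\[
|\{y\in Q:I\text{ is heavy at }y\}|
\le C\,|I|\,\tilde\mu(I^+\times3Q)/\det J_{\mathcal C}.
\]
The left side is also at most $\eta^2$. Summing first over the intervals of a
given length $u$, and then over dyadic $u$, we find
\begin{align}
\int_Q\#\{I\subset I_0\text{ heavy at }y\}\,dy
&\le\sum_u\min\Big(\frac{\eta^3}{u},\,
\frac{Cu\,\tilde\mu(\mathcal C^*)}{\det J_{\mathcal C}}\Big)\nonumber\\
&\le C\Big(\frac{\eta^3\,\tilde\mu(\mathcal C^*)}
{\det J_{\mathcal C}}\Big)^{1/2}.\label{cube}
\end{align}

We multiply Eq.~(\ref{cube}) by $\max_Q\Lambda$ and sum over cubes with the
Cauchy-Schwarz inequality, treating two groups separately. The enlarged cubes
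overlap at most $18$ times. For those with $\mathcal C^*\subset\{s<T(y)\}$ we
thus have $\sum\tilde\mu(\mathcal C^*)\le18|\mu|$. The corresponding Riemann
sum $\sum\eta^3(\max_Q\Lambda)^2/\det J_{\mathcal C}$ has upper limit, as
$\eta\to0$, at most
\[
\int_\Omega\frac{\Lambda(y)^2}{\det J_s(y)}\,ds\,dy=\int_E\Lambda ,
\]
by Eq.~(\ref{clock}). The other cubes lie within $O(\eta)$ of the graph
$s=T(y)$. Their total volume tends to zero with $\eta$, while
$\sum\tilde\mu(\mathcal C^*)\le18m_E|\mu|$. Hence
\[
\int_E\Lambda N\,dy\le C\,|\mu|^{1/2}
\Big[\Big(\int_E\Lambda\Big)^{1/2}+o_\eta(1)\Big],
\]
where $o_\eta(1)$ does not depend on $A$ and tends to zero with $\eta$. Divide
by $\ln A$ and let $A\to\infty$, using Eq.~(\ref{many}) and Fatou's lemma. Then
let $\eta\to0$. The result is $\liminf|\mu|/\ln^2A\ge c\int_E\Lambda$. Taking
the supremum over $E$ completes the proof of (A).

Statement (B) is an energy estimate. Let $\mathcal E=\int(\nabla H)^2$. Since
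$\nabla H$ has zero mean, Ladyzhenskaya's inequality gives
$\|\nabla H\|_4^2\le C\sqrt{\mathcal E}\,\|\nabla^2H\|_2$. By
Eq.~(\ref{red}),
\[
\dot{\mathcal E}\le-(1-C\sqrt{\mathcal E})\|\nabla^2H\|_2^2
+2\|\xi\|_2\|\nabla^2H\|_2 ,
\]
and therefore $(1-C\sqrt{\mathcal E})_+\dot{\mathcal E}\le\|\xi\|_2^2$. For an
upper bound we use the time-reversed heat flow. It has
$\xi=-\nabla^2H-\frac12(\nabla H)^2$ and
$\int\|\nabla^2H\|_2^2\,dt=\mathcal E[f]$, and by (\ref{lip}) it can be cut to
finite duration. Thus
\[
\int_0^{\mathcal E[f]}(1-C\sqrt u)_+\,du\le V[f]
\le\mathcal E[f]\big(1+C\sqrt{\mathcal E[f]}\big)^2 ,
\]
which proves (B).

Two examples illustrate the use of Eq.~(\ref{main}). First let $f$ be
nonconstant and depend on $x_1$ only. For histories independent of $x_2$, the
cubic term $\int\nabla^2H\,(\nabla H)^2$ vanishes. The preceding computation
then shows that their action is at least $A^2\int(\nabla f)^2$, the
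one-dimensional potential. The true potential is of order $A\ln^2A$, since
$\Lambda>0$ wherever $\partial_1^2f>0$ and $\partial_1f\ne0$. At large
amplitude, all nearly optimal histories therefore \textit{break the
translation symmetry} of the target.

Next consider a small depression $f(x)=f_1(x/\varrho)$, repeated periodically,
where $f_1\le0$ is smooth, has compact support and has minimum $-1$. At
distances $r$ from it with $\varrho\ll r\le1/2$ the interface is flat, and yet
$\Lambda=K=2/(r+O(\varrho))^2$. Within distance $O(\varrho)$ we have
$\Lambda=O(\varrho^{-2})$. Hence
\[
\Theta[f]=4\pi\ln(1/\varrho)+O(1),\qquad\varrho\to0 .
\]
The leading term is unchanged if $f_1$ is replaced by a sum of $k$ translates
with disjoint supports. If $V$ were the integral of a function of the height
and finitely many of its derivatives, it would be additive over these
translates. Equation (\ref{main}) would then give $kc_1\le c_2$ for every $k$,
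which is impossible. So the two-dimensional NEP is \textit{not a local
functional}.

To sum up, the white-noise NEP of the KPZ equation is quadratic in one
dimension and identically zero in three or more. In two dimensions it crosses
over from the quadratic form at small amplitude to $\Theta[f]\,A\ln^2A$, up to
absolute constants, at large amplitude. The line integral proposed in
\cite{wio} is therefore not the weak-noise potential for $d\ge2$. This does not
affect the Lyapunov property found there for the noiseless equation.

We have not shown that the ratio in Eq.~(\ref{main}) converges. We expect its
limit to be a universal multiple of $\Theta[f]$, fixed by an optimal branching
problem in the plane. For the special profiles with $\Theta[f]=0$, such as
localized radial hills that are convex functions of $|x|^2$, our bounds give
only $V[Af]=o(A\ln^2A)$. Finally, the results concern the minimal action
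(\ref{V}). They do not decide the existence of an upper critical dimension,
which is a question about strong noise at a fixed cutoff.

\begin{thebibliography}{99}

\bibitem{HZ} T. Halpin-Healy and Y.-C. Zhang, Phys. Rep. \textbf{254}, 215
(1995).

\bibitem{GT} R. Graham and T. T\'el, J. Stat. Phys. \textbf{35}, 729 (1984).

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \textit{Random Perturbations
of Dynamical Systems} (Springer, New York, 1984).

\bibitem{kpz} M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett.
\textbf{56}, 889 (1986).

\bibitem{HHF} D. A. Huse, C. L. Henley and D. S. Fisher, Phys. Rev. Lett.
\textbf{55}, 2924 (1985).

\bibitem{wio} H. S. Wio, \textit{Nonequilibrium free energy-like functional
for the KPZ equation}, arXiv:0709.4439; \textit{Variational formulation for
the KPZ and related kinetic equations}, arXiv:0907.3934.

\bibitem{review} H. S. Wio, R. R. Deza, C. Escudero and J. A. Revelli, Papers
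in Physics \textbf{5}, 050010 (2013); arXiv:1401.6425.

\bibitem{fogedby} H. C. Fogedby, Phys. Rev. Lett. \textbf{94}, 195702 (2005);
Phys. Rev. E \textbf{73}, 031104 (2006).

\bibitem{FR} H. C. Fogedby and W. Ren, Phys. Rev. E \textbf{80}, 041116
(2009).

\bibitem{KK} I. V. Kolokolov and S. E. Korshunov, Phys. Rev. B \textbf{78},
024206 (2008).

\bibitem{MSV} B. Meerson, P. V. Sasorov and A. Vilenkin, J. Stat. Mech. (2018)
053201; arXiv:1712.10186.

\bibitem{she2d} \textit{Weak noise large deviations of the 2d stochastic heat
equation}, arXiv:2612.36338.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \textit{Fully Nonlinear Elliptic
Equations} (AMS, Providence, 1995).

\bibitem{LT} Y. Lin and L.-C. Tsai, \textit{Spacetime limit shapes of the KPZ
equation in the upper tails}, arXiv:2304.14380.

\bibitem{DDV} S. Das, D. Dauvergne and B. Vir\'ag, \textit{Upper tail large
deviations of the directed landscape}, arXiv:2405.14924.

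\bibitem{KM} R. V. Kohn and S. M\"uller, Commun. Pure Appl. Math.
\textbf{47}, 405 (1994).

\bibitem{stein} E. M. Stein, \textit{Singular Integrals and Differentiability
Properties of Functions} (Princeton University Press, Princeton, 1970),
Chap.~I.

\bibitem{lady} O. A. Ladyzhenskaya, Commun. Pure Appl. Math. \textbf{12}, 427
(1959).

\end{thebibliography}
\end{document}
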